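\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\K}{\mathcal K}
\newcommand{\Cat}{\mathbf{Cat}}\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Gr}{\mathbf{Gr}}\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\sub}{\triangleright}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\mor}{mor}

\title{Composing Dinatural Transformations:\\ Coherence and a Calculus of Substitution}
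\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A composite of dinatural transformations is known to satisfy the dinaturality hexagon when its graph is acyclic. We determine all the formal equations that such a composite satisfies, whatever its graph. An equation is valid exactly when its two sides are related by a family of arrows of a free groupoid whose associated event graph is acyclic, and this can be decided in polynomial time. For the hexagon the event graph is the reversed composite graph, and we recover the theorem of Petri\'c and of McCusker and Santamaria.

We then settle the programme for a calculus of substitution proposed by McCusker and Santamaria after Kelly. The monoidal structure and the substitution functor that they anticipate do not exist. Both exist once transformations can be specialised along maps of graphs. We obtain a monoidal closed category whose internal homs consist of mixed-variance functors and transformations, with cycles allowed, and an interchange law for horizontal and vertical composition.
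\end{abstract}

\section{Introduction}

A coherence theorem says which diagrams commute by virtue of the axioms of a structure. Those diagrams are assembled from a few functors and transformations by composing them and substituting them into one another. Kelly~\cite{Kelly} therefore asked for a calculus of these two operations. For covariant functors he found one: categories over a category of graphs form a monoidal closed category, and substitution is the composition map between its internal homs. For functors of mixed variance he left the problem open.

The transformations required in that case are the dinatural transformations of Dubuc and Street~\cite{DS}, and they are not closed under composition. Eilenberg and Kelly~\cite{EK} had shown that extranatural transformations compose if no loop is formed. Petri\'c~\cite{Petric} proved that, for dinatural transformations, acyclicity of the composite graph is exactly the condition which guarantees a dinatural composite in all categories. McCusker and Santamaria~\cite{MS} gave a proof by Petri nets. They went on to define horizontal composition, a generalised functor category $\{\B,\C\}$, and a left adjoint $-\circ\B$ to $\{\B,-\}$. They left open the interchange law~\cite[\S3.5]{MS}, and the existence of a monoidal closed structure with a substitution functor $\{\B,\C\}\circ\{\A,\B\}\to\{\A,\C\}$~\cite[\S6]{MS}. We know of no later solution. Recent work on directed type theory, for instance, works around the failure of composition by restricting the cut rule~\cite{LLV}.

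The acyclicity theorem concerns one equation, the hexagon. In Section~\ref{sec:vert} we treat all equations between expressions
\[
F_k(x_k)\circ\phi_k\circ\dots\circ F_1(x_1)\circ\phi_1\circ F_0(x_0),
\]
where the $x_j$ are tuples of formal morphisms and the $\phi_j$ are dinatural in any prescribed set of variables. Theorem~\ref{thm:coh} characterises the valid ones, with no hypothesis on the graph, and Proposition~\ref{prop:poly} decides validity in polynomial time. We also show that every composite satisfies a hexagon with one extra endomorphism (Corollary~\ref{cor:loop}). If a directed path joins a cycle to the boundary, then in any given category the ordinary hexagon is guaranteed at the isomorphisms and at no other morphism (Theorem~\ref{thm:iso}).

Section~\ref{sec:hor} defines substitution and proves the interchange law (Theorem~\ref{thm:inter}). In Section~\ref{sec:graded} we show that the monoidal structure and the substitution functor sought in~\cite{MS} do not exist (Theorem~\ref{thm:nogo}). The obstruction suggests replacing categories over graphs by \emph{graded categories}. In Section~\ref{sec:closed} we prove that these form a monoidal closed category which provides the calculus (Theorems~\ref{thm:closed} and~\ref{thm:din}).

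Several of our tools come from elsewhere. Moving morphisms through a net is the method of~\cite{Petric,MS}, and resembles the retiming of circuits~\cite{LS}. Free models are used to prove necessity in~\cite{Petric,San}. The idea of recording local moves in a fundamental groupoid, and then isolating a cyclic obstruction, is Wrochna's, from his work on recolouring graph homomorphisms~\cite{Wrochna}; see~\cite{LMS} for digraphs. The invariant in Theorem~\ref{thm:iso} is adapted from shift equivalence~\cite{Williams}. Obtaining a substitution tensor from composition of endofunctors is a standard device~\cite{Kclubs,KP}.

\paragraph{Notations}
A \emph{graph} is a finite directed multigraph, with loops allowed, and $J^*$ is the free category on the graph $J$. Paths and cycles are directed; walks may use edges in either direction. A \emph{diagram} $X\colon J\to\B$ is a functor $J^*\to\B$. A \emph{map} $h\colon J\to K$ is a functor $J^*\to K^*$, so it may collapse an edge or send it to a long path.

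For a list $\alpha$ of signs, $|\alpha|$ is its set of positions and $\B^\alpha=\prod_p\B^{\alpha_p}$, where $\B^+=\B$ and $\B^-=\B^{\mathrm{op}}$. The list $\alpha[\beta^1,\dots,\beta^n]$ is the concatenation of the $\beta^p$, with the signs of $\beta^p$ reversed when $\alpha_p=-$. We write $F(x\,|\,y)$ for $F$ evaluated at $x$ in its contravariant arguments and at $y$ in its covariant ones. The categories $\A,\B,\C$ are small, except that $\C$ may be $\Set$ in Section~\ref{sec:vert}.

\section{Vertical compositionality without acyclicity}\label{sec:vert}

We first allow a transformation to depend on morphisms as well as on objects.

\begin{definition}\label{def:graph}
A \emph{graph $\alpha\to\beta$} is a graph $J$ with functions $\sigma$ and $\tau$ from $|\alpha|$ and $|\beta|$ to its vertices. These graphs, and the maps preserving $\sigma$ and $\tau$, form a category $\Gr(\alpha,\beta)$. The composite $K\circ J$ of $J\colon\alpha\to\beta$ and $K\colon\beta\to\gamma$ is their pushout along $|\beta|$. The identity $I_\alpha$ is the discrete graph $|\alpha|$. We suppress the canonical associativity and unit isomorphisms.

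The \emph{cylinder} $C_\alpha\colon\alpha\to\alpha$ has distinct vertices $\sigma p,\tau p$ for each position $p$, joined by an edge $\sigma p\to\tau p$ if $\alpha_p=+$ and $\tau p\to\sigma p$ otherwise. A diagram $C_\alpha\to\B$ is thus a morphism of $\B^\alpha$.
\end{definition}

\begin{definition}
Let $F\colon\B^\alpha\to\C$ and $G\colon\B^\beta\to\C$ be functors. A \emph{transformation $\phi\colon F\to G$ of shape} $J\colon\alpha\to\beta$ is a family of morphisms $\phi_X\colon F(X\sigma)\to G(X\tau)$, indexed by the diagrams $X\colon J\to\B$. It is \emph{ordinary} if $J$ has no edges. The vertices are then its \emph{variables}, $J$ is its \emph{type}, and we have a transformation in the sense of~\cite{MS}.
\begin{itemize}
\item If $\psi\colon G\to H$ has shape $K$, the \emph{vertical composite} has shape $K\circ J$ and components $(\psi\circ\phi)_X=\psi_{X|K}\circ\phi_{X|J}$.
\item For $h\colon J\to K$ in $\Gr(\alpha,\beta)$, the \emph{specialisation} $h_*\phi$ has shape $K$ and components $\phi_{Xh}$.
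\item The action of $F$ on morphisms is a transformation $c_F\colon F\to F$ of shape $C_\alpha$.
\end{itemize}
\end{definition}

Put $\hat\phi=c_G\circ\phi\circ c_F$. Its shape $\hat J$ is $J$ with one new edge, called a \emph{leg}, for each argument of $F$ and $G$. The new vertices are \emph{outer}. Legs pointing towards $J$ are \emph{inputs} and the others are \emph{outputs}. Put also $\psi\bullet\phi=\psi\circ c_G\circ\phi$. Its shape joins $J$ to $K$ by edges, and collapsing these edges specialises it to $\psi\circ\phi$.

\begin{definition}\label{def:slide}
Let $z$ be a vertex of a graph $L$. Form $L^z$ by replacing $z$ with an edge $z^0\to z^1$, so that the edges into $z$ now end at $z^0$ and the edges out of $z$ start at $z^1$. Let $s_0,s_1\colon L\to L^z$ send $z$ to $z^0,z^1$ and absorb the new edge into the outgoing, respectively incoming, edges. If $Y\colon L^z\to\B$ labels the new edge by $u$, we say that $X=Ys_0$ \emph{slides at $z$ along $u$} to $X'=Ys_1$. Explicitly, for each edge $e\colon v\to w$,
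\begin{equation}\label{eq:slide}
X(e)=Y(e)\,u^{[v=z]},\qquad X'(e)=u^{[w=z]}\,Y(e),
\end{equation}
where a factor is present only if its condition holds. For a set $D$ of vertices, $\sim_D$ is the equivalence relation generated by the slides at vertices in $D$.

A transformation $\phi$ of shape $J$ is \emph{dinatural at} $z\in J$ if $\hat\phi_X=\hat\phi_{X'}$ whenever $X\colon\hat J\to\B$ slides at $z$ to $X'$. It is \emph{dinatural} if this holds at every vertex of $J$.
\end{definition}

Formula~\eqref{eq:slide} holds for every nonempty path $e$, if $Y(e)$ denotes the label of its lift to $L^z$. For ordinary $\phi$, dinaturality at $z$ is the usual hexagon in that variable, composed on either side with values of $F$ and $G$. So it agrees with the usual notion.

\begin{theorem}\label{thm:descent}
\begin{enumerate}
\item[(i)] $\psi\bullet\phi$ is dinatural at every vertex at which $\phi$ or $\psi$ is.
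\item[(ii)] Let $\phi$ have shape $J$, let $h\colon J\to K$ be in $\Gr(\alpha,\beta)$, and let $z\in K$. Suppose that $\phi$ is dinatural at every vertex of $h^{-1}(z)$, and that the edges sent to the identity of $z$ contain no cycle. Then $h_*\phi$ is dinatural at $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\widehat{\psi\bullet\phi}=c_H\circ\psi\circ\hat\phi=\hat\psi\circ\phi\circ c_F$. A slide at a vertex of $\phi$ affects only the factor $\hat\phi$, and likewise for $\psi$.

(ii) Extend $h$ to $\hat h\colon\hat J\to\hat K$, and let $X\colon\hat K\to\B$ slide at $z$ along $u\colon P\to P'$ to $X'$. List $h^{-1}(z)$ as $v_1,\dots,v_m$ so that the collapsed edges go from smaller to larger indices. For $0\le i\le m$, call $v_1,\dots,v_i$ early and $v_{i+1},\dots,v_m$ late, and define $Z_i\colon\hat J\to\B$ as follows. Early vertices go to $P$, late ones to $P'$, and other vertices as under $X\hat h$. A collapsed edge is labelled $u$ if it goes from an early to a late vertex, and by an identity otherwise. Any other edge $e$ is labelled $Y(\hat he)$, preceded by $u$ if $e$ starts at an early vertex and followed by $u$ if it ends at a late one. Then $Z_m=X\hat h$, $Z_0=X'\hat h$, and $Z_i$ slides at $v_i$ along $u$ to $Z_{i-1}$.
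\end{proof}

For the rest of the section, fix the types of ordinary transformations $\phi_j\colon F_{j-1}\to F_j$, for $1\le j\le k$, where $F_j\colon\B^{\alpha_j}\to\C$. Their \emph{net} $N$ is the shape of $\phi_k\bullet\dots\bullet\phi_1$. The graph $\hat N$ is the composite Petri net of~\cite{MS}, with transitions read as vertices and places as edges. A diagram $X\colon\hat N\to\B$ is a well-typed expression
\[
F_k(x_k)\circ\phi_k\circ\dots\circ F_1(x_1)\circ\phi_1\circ F_0(x_0),
\]
and we call this morphism the \emph{value} of $X$. Collapsing the components of $N$ in Theorem~\ref{thm:descent} gives the known sufficiency of acyclicity. We are also free to collapse no edges.

\begin{corollary}\label{cor:loop}
Let $N$ be connected and the $\phi_j$ dinatural. For $e\colon A\to A$, let $\chi_{A,e}$ be the value obtained by putting $e$ on every edge of $N$ and identities on the legs. Then $\chi_{A,1}=(\phi_k\circ\dots\circ\phi_1)_A$, and for all $f\colon A\to B$ and $g\colon B\to A$,
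\[
F_k(1\,|\,f)\circ\chi_{A,gf}\circ F_0(f\,|\,1)=F_k(f\,|\,1)\circ\chi_{B,fg}\circ F_0(1\,|\,f).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:descent} to the map from $N$ to a single loop that sends every edge to the loop.
\end{proof}

\paragraph{The equations of a composite}
Fix a set $D$ of vertices of $N$. A \emph{model} over $\B$ is a choice of $\C$, of functors $F_j$, and of transformations $\phi_j$ of the given types that are dinatural in the variables in $D$. Let $\Sigma$ be a graph of formal morphisms, and let $X,X'\colon\hat N\to\Sigma^*$ agree on the outer vertices. The equation $X=X'$ is \emph{valid} if its sides have equal values under every interpretation $\Sigma^*\to\B$ and in every model over $\B$. By precomposition, it is enough to consider $\B=\Sigma^*$.

Let $\Pi\supseteq\Sigma^*$ be the free groupoid on $\Sigma$. The arrows of $\Pi$ with a given domain are the vertices of an oriented tree, which has an edge $p\to ap$ whenever $a$ is an edge of $\Sigma$ composable with $p$. Write $p\le q$ if $qp^{-1}\in\Sigma^*$. Deleting an edge divides the tree into a \emph{tail side} and a \emph{head side}. We have $p\le q$ if and only if no edge has $p$ on its head side and $q$ on its tail side.

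\begin{definition}
Let $X,X'\colon L\to\Sigma^*$ be diagrams and $D$ a set of vertices of $L$. A \emph{comparison} from $X$ to $X'$ is a family $g_v\colon X(v)\to X'(v)$ in $\Pi$ such that $g_v$ is an identity for $v\notin D$, and $g_wX(e)=X'(e)g_v$ for every edge $e\colon v\to w$.

Its \emph{event graph} $\Ev(g)$ has a vertex $(v,i)$ for the $i$-th letter of the reduced word $g_v$, counted from its domain. It has arcs of two kinds.
\begin{enumerate}
\item There is an arc $(v,i)\to(v,i+1)$ whenever both events exist.
\item For each edge $e\colon v\to w$, consider the geodesics from $1$ to $g_v$ and from $X(e)$ to $g_wX(e)$ in the tree of arrows out of $X(v)$. Suppose step $i$ of the first and step $j$ of the second cross the same edge. There is an arc $(w,j)\to(v,i)$ if they cross it forwards, and an arc $(v,i)\to(w,j)$ if they cross it backwards.
\end{enumerate}
\end{definition}

The two geodesics cannot cross an edge in opposite directions, because
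\begin{equation}\label{eq:ends}
1\le X(e)\qquad\text{and}\qquad g_v\le g_wX(e).
\end{equation}
We can now state our first main result.

\begin{theorem}[Coherence]\label{thm:coh}
An equation $X=X'$ between diagrams $\hat N\to\Sigma^*$ is valid if and only if there is a comparison from $X$ to $X'$ whose event graph is acyclic.
\end{theorem}

It is the conjunction of the next two lemmas.

\begin{lemma}\label{lem:complete}
Let $\B$ be any category, and let $X,X'\colon\hat N\to\B$ agree on the outer vertices. They have equal values in all models over $\B$ if and only if $X\sim_DX'$. It suffices to test models with $\C=\Set$.
\end{lemma}

\begin{proof}
Slides preserve values by Theorem~\ref{thm:descent}(i). For the converse we build a model. Let $\hat N_j$ be the shape of $c_{F_j}\circ\phi_j\circ\dots\circ\phi_1\circ c_{F_0}$, so that $\hat N_0=C_{\alpha_0}$ and $\hat N_k=\hat N$. Put $U=X\sigma$. Let $F_j(V)$ be the set of $\sim_D$-classes of diagrams $Z\colon\hat N_j\to\B$ with $Z\sigma=U$ and $Z\tau=V$. Morphisms of $\B^{\alpha_j}$ act by composition with the labels on the last cylinder. Let the component of $\phi_j$ at a tuple of objects extend a diagram on $\hat N_{j-1}$ by that tuple, with identities on the new legs.

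By~\eqref{eq:slide}, both operations respect slides. The two sides of the hexagon of $\phi_j$ in a variable $z\in D$ send any representative to two diagrams related by a slide at $z$. So this is a model. In it, the value of $X$ sends $1_U\in F_0(U)$ to the class of $X$, and similarly for $X'$.
\end{proof}

\begin{lemma}\label{lem:events}
For diagrams $X,X'\colon L\to\Sigma^*$ on any graph, $X\sim_DX'$ if and only if some comparison from $X$ to $X'$ has acyclic event graph.
\end{lemma}

\begin{proof}
By~\eqref{eq:slide}, a slide along a path of $\Sigma$ is a sequence of slides along its edges. Call these slides and their reverses \emph{steps}, forward and backward respectively.

Suppose that $X=X_0,\dots,X_m=X'$ is a sequence of steps. Let $g_v^t$ be the product of the letters $a^{\pm1}$ used at $v$ in the first $t$ steps. By~\eqref{eq:slide}, $g^t$ is a comparison from $X$ to $X_t$. Put $g=g^m$. For an edge $e\colon v\to w$ write
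\[
p_t=g_v^t,\qquad q_t=g_w^tX(e).
\]
If step $t$ is forward, its morphism $Y(e)$ is $q_{t-1}p_t^{-1}$, so $p_t\le q_{t-1}$. If it is backward, then $Y(e)=q_tp_{t-1}^{-1}$, so $p_{t-1}\le q_t$.

Assign to the event $(v,i)$ the first time at which the walk $g_v^t$ crosses the $i$-th edge of the geodesic from $1$ to $g_v$. These times increase strictly along arcs of the first kind. Now let $(v,i)$ and $(w,j)$ cross the same edge. If they cross it forwards and $t$ is the time of $(v,i)$, then $p_t$ is on the head side. Hence so is $q_{t-1}$, and $(w,j)$ is strictly earlier. If they cross it backwards and $t$ is the time of $(w,j)$, then $q_t$ is on the tail side. Hence so is $p_{t-1}$, and $(v,i)$ is strictly earlier. Thus $\Ev(g)$ is acyclic.

Conversely, let $\Ev(g)$ be acyclic, and number its events $1,\dots,m$ increasingly along arcs. Let $g_v^t$ be the initial segment of $g_v$ formed by the events numbered at most $t$, and define $p_t,q_t$ as before. We claim that $p_s\le q_{s'}$ whenever $|s-s'|\le1$.

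Otherwise some edge has $p_s$ on its head side and $q_{s'}$ on its tail side. If the first geodesic does not cross this edge, it lies on the head side, and by~\eqref{eq:ends} so does the second, a contradiction. The same argument, with the tail side, shows that the second geodesic crosses it. Let $t_v$ and $t_w$ be the numbers of the two crossings. If they are forwards, then $s'<t_w<t_v\le s$. If they are backwards, then $s<t_v<t_w\le s'$. In both cases $|s-s'|\ge2$, which proves the claim.

Therefore $X_t(e)=q_tp_t^{-1}$ defines diagrams in $\Sigma^*$, with $X_0=X$ and $X_m=X'$. If event $t$ is a positive letter, take $Y(e)=q_{t-1}p_t^{-1}$. If it is negative, take $Y(e)=q_tp_{t-1}^{-1}$. By the claim these arrows lie in $\Sigma^*$, and they exhibit a step from $X_{t-1}$ to $X_t$ at a vertex of $D$.
\end{proof}

\begin{example}
Let $N$ be connected and let $\Sigma$ be one edge $f\colon A\to B$. The hexagon equates two diagrams. In $X^A$ all vertices of $N$ are labelled $A$ and $f$ is on the outputs. In $X^B$ they are labelled $B$ and $f$ is on the inputs. All other labels are identities. A comparison exists exactly when $D$ contains every vertex of $N$, and then $g_v=f$ for $v\in N$. Its event graph is $N$ with the edges reversed. This gives both directions of the theorem of~\cite{Petric,MS}.
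\end{example}

\begin{example}
An acyclic net can have a cyclic event graph. Take dinatural $\phi_P\colon F\to G(P,P,P)$ and $\psi_{R,R'}\colon G(R,R,R')\to H(R')$, with $F$ nullary and $G,H$ covariant. For distinct formal morphisms $a,b\colon P\to R$, consider
\[
\psi_{R,R}\circ G(a,b,a)\circ\phi_P=\psi_{R,R}\circ G(a,b,b)\circ\phi_P .
\]
Let $v$ be the variable of $\phi$ and $w,w'$ those of $\psi$. The unique comparison is $g_v=b^{-1}a$, $g_w=ab^{-1}$, $g_{w'}=1$. Its event graph contains the cycle $(v,1)\to(v,2)\to(w,1)\to(w,2)\to(v,1)$, so the equation is not valid.
\end{example}

\begin{proposition}\label{prop:poly}
Validity is decidable in time polynomial in the sizes of $\hat N$, $\Sigma$, $X$ and $X'$.
\end{proposition}

\begin{proof}
Components are independent, so let $L$ be one component of $\hat N$, with a base vertex $v_0$. A comparison is determined by $g_{v_0}$, since $g_w=X'(e)g_vX(e)^{-1}$. Given $g_{v_0}$, we can check the comparison and test its event graph in polynomial time. It remains to find a short list of candidates for $g_{v_0}$.

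If some vertex is outside $D$, take it as $v_0$; the only candidate is the identity. The same applies to a vertex on a cycle that $X$ labels by identities, since by~\eqref{eq:slide} no step can ever occur on such a cycle. Assume that neither case arises.

Let $T$ be the tree of arrows out of $X(v_0)$. The free group $\Pi(Xv_0,Xv_0)$ acts freely on $T$ by precomposition. Let $\Lambda$ be the subgroup of labels $X(c)$ of closed walks $c$ at $v_0$. For each walk $p$ from $v_0$ to $v$, the events of $v$ correspond to the edges of the geodesic $\gamma_p$ from $X(p)$ to $g_vX(p)=X'(p)g_{v_0}$.

Follow a cycle of $\Ev(g)$ through these geodesics. An arc of the first kind advances one edge without backtracking. An arc of the second kind changes $p$, but keeps the edge and the direction of crossing. We obtain a path without backtracking from a crossed edge to its translate by some $X(c)\in\Lambda$. If the path never advances, then $X(c)=1$ and the cycle projects to a directed closed path of $L$ labelled by identities, which we excluded. So $X(c)\ne1$, and all the edges visited lie on its axis, the line of $T$ that it translates.

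If $\Lambda=1$, every comparison therefore has acyclic event graph, and any one arrow $X(v_0)\to X'(v_0)$ serves as the candidate, if there is one. If $\Lambda\ne1$, the comparisons are the solutions of $g_{v_0}X(c)g_{v_0}^{-1}=X'(c)$, for $c$ in a basis of closed walks. By the standard description of conjugacy and centralisers in free groups~\cite[Ch.~I]{LySch}, the solutions are computable in polynomial time. Either there is at most one, or they form a coset $g_0\langle y\rangle$ with $\Lambda\le\langle y\rangle$.

In the latter case all nontrivial elements of $\Lambda$ have the axis of $y$. For the solution $g_0y^m$, the part of $\gamma_p$ on this axis starts at a point independent of $m$. Its signed length is $d_v+m\ell$, where $\ell\ge1$ is the translation length of $y$ and $d_v$ depends only on the end $v$ of $p$. The number $d=\max|d_v|$ is polynomially bounded. For $m\ge d$ these segments grow with $m$, so a cycle of the event graph for $m=d$ persists for all $m\ge d$. The same holds for $m\le-d$. Hence the candidates with $|m|\le d$ suffice.
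\end{proof}

\paragraph{Where the hexagon fails}
The necessity half of the acyclicity theorem provides some category in which a cyclic composite fails to be dinatural. We can locate the failure in any given category. Part (i) below is well known.

\begin{theorem}\label{thm:iso}
Let $N$ be connected and contain a cycle, let $D$ contain all its vertices, and let $f\colon A\to B$ be a morphism of any category $\B$.
\begin{enumerate}
\item[(i)] If $f$ is invertible, the hexagon of the composite at $f$ commutes in every model over $\B$.
\item[(ii)] If it commutes in every $\Set$-valued model over $\B$, then $A\cong B$. If, moreover, a path leads from an input to a cycle or from a cycle to an output, then $f$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $g=f^{-1}$ in Corollary~\ref{cor:loop}. For (ii), Lemma~\ref{lem:complete} gives $X^A\sim_DX^B$. Let $c$ be a cycle at a vertex $z$. To a diagram $Z\colon\hat N\to\B$ associate the presheaf
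\[
S_Z=\colim\bigl(\B(-,Zz)\xrightarrow{Z(c)}\B(-,Zz)\xrightarrow{Z(c)}\cdots\bigr),
\]
on which $Z(c)$ acts invertibly. By~\eqref{eq:slide} for paths, a slide away from $z$ does not change $Z(c)$. If $Z$ slides at $z$ along $u$ to $Z'$, then $Z(c)=Y(c)u$ and $Z'(c)=uY(c)$. So $u$ and $Y(c)$ induce maps between $S_Z$ and $S_{Z'}$ whose two composites are invertible, and $u$ induces an isomorphism. Hence $\B(-,A)=S_{X^A}\cong S_{X^B}=\B(-,B)$.

Suppose that $\pi$ is a path from the outer end of an input to $z$. Then $Z(\pi)$, taken at the first stage of the colimit, is an element of $S_Z(A)$. Slides away from $z$ leave it unchanged, and a slide at $z$ gives $Z'(\pi)=uZ(\pi)$. So the isomorphism above sends $X^A(\pi)=1_A$ to $X^B(\pi)=f$. By the Yoneda lemma, $f$ is invertible. The case of an output is dual.
\end{proof}

In particular, dinatural transformations between functors $\B^{\mathrm{op}}\times\B\to\Set$ are closed under composition if and only if $\B$ is a groupoid.

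\section{Horizontal compositionality and the interchange law}\label{sec:hor}

A transformation of shape $J$ takes objects at vertices and morphisms at edges. We can therefore substitute functors at the vertices and transformations at the edges.

\subsection{Substitution}

\begin{definition}\label{def:subst}
A \emph{labelling} $\Phi$ of a graph $J$ assigns a functor $F_v\colon\A^{\beta^v}\to\B$ to each vertex $v$, and a transformation $\phi_e\colon F_v\to F_w$ of some shape $M_e$ to each edge $e\colon v\to w$. The graph $J[M]$ is the disjoint union of the graphs $M_e$ and of vertices $(v,i)$ for $i\in|\beta^v|$, with $\sigma i\in M_e$ glued to $(v,i)$ and $\tau i\in M_e$ glued to $(w,i)$. A diagram $X\colon J[M]\to\A$ determines a diagram $\Phi_X\colon J\to\B$ by
\[
\Phi_X(v)=F_v\bigl((X(v,i))_i\bigr),\qquad\Phi_X(e)=(\phi_e)_{X|M_e}.
\]
For $\psi\colon H\to H'$ of shape $J$, the \emph{substitution}
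\[
\psi[\Phi]\colon H(F_{\sigma1},F_{\sigma2},\dots)\to H'(F_{\tau1},F_{\tau2},\dots)
\]
has shape $J[M]$ and components $\psi[\Phi]_X=\psi_{\Phi_X}$. Opposite functors are understood in contravariant positions.
\end{definition}

If $\psi'$ has shape $J'$ and $\Phi$ labels $J'\circ J$, then
\begin{equation}\label{eq:strict}
(\psi'\circ\psi)[\Phi]=\psi'[\Phi|J']\circ\psi[\Phi|J],
\end{equation}
since both sides glue the same graphs and have the same components. No acyclicity is needed.

Let $\hat\Phi$ label each edge $e$ by $\hat\phi_e$. Collapsing the legs of the graphs $\hat M_e$ specialises $\psi[\hat\Phi]$ to $\psi[\Phi]$.

\begin{proposition}\label{prop:dinsub}
If $\psi$ and all the $\phi_e$ are dinatural, then so is $\psi[\hat\Phi]$.
\end{proposition}

\begin{proof}
Extend $\hat\Phi$ to a labelling $\Psi$ of $\hat J$ by putting $c_{F_v}$ on each leg at $v$. Then $\widehat{\psi[\hat\Phi]}=\hat\psi[\Psi]$. Let $X$ slide to $X'$ along $u$. If the slide is at a vertex of some $M_e$, then $\Psi_X=\Psi_{X'}$, because $\phi_e$ is dinatural.

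Otherwise it is at a vertex $(v,i)$. The label under $\Psi_X$ of each edge into $v$ ends with a factor $F_v(x)$, where $x$ labels the adjoining cylinder, and the label of each edge out of $v$ begins with such a factor. The slide changes only the $i$-th entries of these tuples $x$. If the $i$-th argument of $F_v$ is covariant, \eqref{eq:slide} shows that $\Psi_X$ slides at $v$ along $F_v(1,\dots,u,\dots,1)$ to $\Psi_{X'}$. If it is contravariant, the same holds with $X$ and $X'$ exchanged. Since $\psi$ is dinatural at $v$, the two components agree.
\end{proof}

\subsection{Compatibility with vertical composition}

Let $\psi\colon H\to H'$ be ordinary and dinatural. Define $\psi^\sharp$ to have one edge $v^0\to v^1$ for each variable $v$, with the arguments that carry inputs attached to $v^0$ and the others to $v^1$. Its component at a tuple of morphisms $u_v\colon P_v\to P'_v$ is the diagonal of the hexagon,
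\[
H'(1\,|\,u)\circ\psi_P\circ H(u\,|\,1).
\]
The \emph{horizontal composite} $\psi*(\phi_v)_v$ is the substitution of the $\phi_v$ at the edges of $\psi^\sharp$. If $\phi_i=\phi$ is ordinary and every other $\phi_v$ is the identity of the identity functor, this is the $i$-th horizontal composite of~\cite[\S3.1]{MS}. Whiskerings are substitutions into $c_H$.

Take ordinary dinatural transformations $\psi_j\colon H_{j-1}\to H_j$, for $1\le j\le k$, whose net $N$ is connected and acyclic. Take also transformations $\phi_i\colon F_{i-1}\to F_i$ of any shapes, for $1\le i\le r$. Write $\phi_{[s,t]}\colon F_s\to F_t$ for their composites. Choose integers $0\le s(v)\le t(v)\le r$ for the vertices of $N$, such that $t(v)\le s(w)$ for each edge $v\to w$. Put $s=t=0$ at the outer ends of inputs and $s=t=r$ at those of outputs. Define
\[
\Theta_j=\psi_j*(\phi_{[s(v),t(v)]})_v .
\]
Let $W_j$ be the whiskering of $H_j$ that has $\phi_{[t(v),s(w)]}$ in the argument corresponding to an edge $v\to w$ of $\hat N$.

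\begin{theorem}[Interchange]\label{thm:inter}
For every such choice,
\[
(\psi_k\circ\dots\circ\psi_1)*(\phi_r\circ\dots\circ\phi_1)
=h_*\bigl(W_k\circ\Theta_k\circ\dots\circ W_1\circ\Theta_1\circ W_0\bigr),
\]
where $h$ identifies all copies of the shape of each $\phi_i$, mapping them to the shape of $\phi_r\circ\dots\circ\phi_1$.
\end{theorem}

\begin{proof}
A diagram on the shape of $\phi_r\circ\dots\circ\phi_1$ gives a chain of components $B_0\to\dots\to B_r$ in $\B$. Let $\lambda$ be a function from the vertices of $\hat N$ to $\{0,\dots,r\}$ that is nondecreasing along edges and equals $s$ on outer vertices. It determines a diagram $Z_\lambda\colon\hat N\to\B$ with $Z_\lambda(v)=B_{\lambda(v)}$, whose edges are labelled by segments of the chain. The component on the right is the value of $Z_s$. The component on the left is the value of $Z_\lambda$ for the function $\lambda$ that vanishes on $N$.

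If $\lambda$ does not vanish on $N$, acyclicity gives $v\in N$ with $\lambda(v)>0$ and all predecessors at level $0$. Lowering $\lambda(v)$ to $0$ reverses a slide along $B_0\to B_{\lambda(v)}$. By induction, all the $Z_\lambda$ have the same value.
\end{proof}

For example, let $\psi\colon H_0\to H_1$ and $\psi'\colon H_1\to H_2$ have one variable each, and let $H_1$ have at least one argument. If $H_1$ is covariant, then
\[
(\psi'\circ\psi)*(\phi'\circ\phi)=h_*\bigl(H_2(\phi\,|\,1)\circ(\psi'*\phi')\circ(\psi*\phi)\circ H_0(\phi'\,|\,1)\bigr).
\]
For covariant $H_0$ and $H_2$ the outer factors disappear, leaving the classical law. If $H_1$ is contravariant, the roles of $\phi$ and $\phi'$ are exchanged:
\[
(\psi'\circ\psi)*(\phi'\circ\phi)=h_*\bigl(H_2(1\,|\,\phi')\circ(\psi'*\phi)\circ(\psi*\phi')\circ H_0(1\,|\,\phi)\bigr).
\]

\section{A graded category of transformations}\label{sec:graded}

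The identification $h$ in Theorem~\ref{thm:inter} reflects a mismatch of variables already noticed in~\cite[\S3.4]{MS}. We show that this mismatch rules out the calculus proposed there, and then we repair it.

\paragraph{The obstruction}
We recall what we need from~\cite[\S\S4--5]{MS}. The category $\mathcal G$ of graphs has lists of signs as objects. Its morphisms are identities and Petri nets of composites of ordinary transformations, with some acyclic components marked as dinatural. Each morphism has a type, namely the discrete graph of its components, and types compose as in Definition~\ref{def:graph}. Let $\mathcal W$ be the full subcategory of $\Cat/\mathcal G$ on the functors that reflect identities and lift factorisations. A morphism of $\{\B,\C\}\in\mathcal W$ is an ordinary transformation together with such a net.

For $\Gamma\colon\A\to\mathcal G$, the category $\A\circ\B$ has objects $a[Y]$, with $a\in\A$ and $Y\in\B^{\Gamma a}$. It is generated by morphisms $a[u]$, for $u$ in $\B^{\Gamma a}$, and $f[Z]\colon a[Z\sigma]\to a'[Z\tau]$, where $f\colon a\to a'$ and $Z$ assigns objects of $\B$ to the variables of $f$. The numbering of the variables is immaterial. The relations are:
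\begin{itemize}
\item[(R1)] each $a[-]$ is a functor;
\item[(R2)] $1_a[Y]$ is an identity, and $f'[Z']\circ f[Z]=(f'f)[Z'\cup Z]$;
\item[(R3)] each family $f[-]$ is dinatural in its marked variables.
\end{itemize}
The proposal of~\cite[\S6]{MS} is to lift $\circ$ to a monoidal closed structure on $\mathcal W$, and so to obtain a functor that performs substitutions.

\begin{theorem}\label{thm:nogo}
\begin{enumerate}
\item[(i)] There are $\A,\B\in\mathcal W$ for which no category $\D$ over $\mathcal G$ admits isomorphisms $\D\circ S\cong\A\circ(\B\circ S)$ natural in the finite discrete category $S$. Hence no monoidal structure on $\mathcal W$, or on $\Cat/\mathcal G$, has a tensor whose underlying category is naturally isomorphic to $\A\circ\B$.
\item[(ii)] If $\C$ has finite products and coproducts, there is no functor $\{\C,\C\}\circ\{\C,\C\}\to\{\C,\C\}$ that sends each generator to the corresponding whiskering.
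\end{enumerate}
\end{theorem}

\begin{proof}
We use the diagonal $\delta_A\colon A\to A\times A$ and the coprojection $\kappa_{A,B}\colon A\to A+B$.

(ii) Relation (R3) gives $\delta[+]\circ\mathrm{Id}[\kappa]={\times}[\kappa,\kappa]\circ\delta[\mathrm{Id}]$. The left side would be sent to the family $\delta_{A+B}\circ\kappa_{A,B}$, which has two variables. The right side would be sent to $(\kappa_{A,B}\times\kappa_{A,B'})\circ\delta_A$, which has three.

(i) For discrete $S$ the generators $a[u]$ are identities. By (R2), every morphism of $\D\circ S$ is therefore some $f[Z]$. Suppose its image in $\D\circ1$ factors through the object $d[*]$. Forgetting brackets is a functor $\D\circ1\to\D$, so $f$ factors through $d$. By (R2), $f[Z]$ factors through some $d[Y]$. Thus $\D\circ S\to\D\circ1$ has the following property: if the image of a morphism factors through an object, then the morphism factors through an object above it.

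Let $\A$ consist of one arrow $f\colon a\to a'$ over the net of $\delta$, and $\B$ of one arrow $g\colon b\to b'$ over the net of $\kappa$, with all variables marked. Neither net is a composite of two non-identities. Indeed, such a composite through a nonempty list has an internal place, and one through the empty list has no component meeting both ends. Identities have only trivial factorisations, since numbers of transitions add. So $\A,\B\in\mathcal W$.

For $S=\{x,y\}$, consider the morphism
\[
a'\bigl[g[x,x],g[x,y]\bigr]\circ f\bigl[b[x]\bigr]\colon\;a\bigl[b[x]\bigr]\longrightarrow a'\bigl[b'[x,x],b'[x,y]\bigr]
\]
of $\A\circ(\B\circ S)$. By (R3), its image in $\A\circ(\B\circ1)$ factors through $a[b'[*,*]]$. The objects above this one are the $a[b'[z,w]]$. Inspecting the generators, $a[b'[z,w]]$ has morphisms only to itself and to $a'[b'[z,w],b'[z,w]]$. So our morphism factors through none of them, and the property fails.

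Finally, $S$ is an object of $\mathcal W$ over the empty list. A tensor $\otimes$ as in the statement would give $(\A\otimes\B)\circ S\cong\A\circ(\B\circ S)$ by associativity, naturally in $S$.
\end{proof}

The failure of the factorisation property depends only on types. It cannot be cured by refining the nets or by changing the treatment of cycles.

\paragraph{Graded categories}
The two families in (ii) agree once $B$ and $B'$ are identified. We therefore make specialisation part of the structure.

\begin{definition}
A \emph{graded category} $\cA$ has a set of objects $a$, each with a list of signs $\Gamma a$, and the following data.
\begin{itemize}
\item Functors $\cA(a,b)\colon\Gr(\Gamma a,\Gamma b)\to\Set$. The elements of $\cA(a,b)(J)$ are the \emph{morphisms of shape $J$}, and the action of $h$ is written $h_*$.
\item Composition maps $\cA(b,c)(K)\times\cA(a,b)(J)\to\cA(a,c)(K\circ J)$, natural in $J$ and $K$ and associative, with identities $1_a$ of shape $I_{\Gamma a}$.
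\item Morphisms $c_a\colon a\to a$ of shape $C_{\Gamma a}$. The map collapsing all edges specialises $c_a$ to $1_a$, and the map subdividing them specialises $c_a$ to $c_a\circ c_a$.
\end{itemize}
\emph{Graded functors} preserve all this structure. They form a category $\K$.
\end{definition}

The functors $\B^\alpha\to\C$, for all $\alpha$, and their transformations form a graded category $\langle\B,\C\rangle$.

\begin{definition}
For $\cA\in\K$ and a category $\B$, the category $\cA\sub\B$ has objects $a[Y]$ with $Y\in\B^{\Gamma a}$. Its morphisms are the symbols $f[X]\colon a[X\sigma]\to b[X\tau]$, for $f\in\cA(a,b)(J)$ and $X\colon J\to\B$, modulo the equivalence relation generated by $(h_*f)[X]=f[Xh]$. Composition is $f'[X']\circ f[X]=(f'\circ f)[X'\cup X]$.
\end{definition}

Composition is well defined by naturality. The axioms for $c_a$ make $a[u]=c_a[u]$ a functor $\B^{\Gamma a}\to\cA\sub\B$.

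\begin{proposition}\label{prop:adj}
There are natural bijections
\begin{align}
\Cat(\cA\sub\B,\C)&\cong\K(\cA,\langle\B,\C\rangle),\label{eq:adj}\\
\cA(a,b)(K)&\cong(\cA\sub K^*)(a[\sigma],b[\tau]).\label{eq:yon}
\end{align}
Moreover, for each category $\A$ over $\mathcal G$ there is $\A^\sharp\in\K$ with $\A^\sharp\sub\B\cong\A\circ\B$, naturally in $\B$.
\end{proposition}

\begin{proof}
In~\eqref{eq:adj}, a functor $H$ and a graded functor $\theta$ correspond when $H(a[Y])=\theta(a)(Y)$ and $H(f[X])=\theta(f)_X$. Each determines the other, since $\theta(a)$ acts on morphisms by $\theta(c_a)$. In~\eqref{eq:yon}, $f\mapsto f[1_{K^*}]$ has inverse $f[h]\mapsto h_*f$.

Graded categories with given objects are the algebras of a many-sorted equational theory, with sorts $(a,b,J)$, so they can be presented by generators and relations. Let $\A^\sharp$ have the objects of $\A$ and a generator for each morphism of $\A$, whose shape is its type. Impose the identities and composites of $\A$. For each marked variable $z$ of $f\colon a\to b$, impose also
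\begin{equation}\label{eq:din}
(s_0)_*\hat f=(s_1)_*\hat f,\qquad\text{where }\hat f=c_b\circ f\circ c_a,
\end{equation}
with $s_0,s_1$ as in Definition~\ref{def:slide}. A graded functor $\A^\sharp\to\langle\B,\C\rangle$ is then exactly an interpretation in $\C$ of the generators of $\A\circ\B$ that satisfies (R1)--(R3). Apply~\eqref{eq:adj} and the Yoneda lemma.
\end{proof}

So the action $\sub$ extends the construction of~\cite{MS}.

\section{The closed category of formal substitutions}\label{sec:closed}

Our second main result is the following.

\begin{theorem}\label{thm:closed}
The category $\K$ has a monoidal structure $\sub$ such that each $-\sub\cB$ has a right adjoint $\langle\cB,-\rangle$. It contains $\Cat$ as a full subcategory. For ordinary categories $\B$ and $\C$, the objects $\cA\sub\B$ and $\langle\B,\C\rangle$ are those of Section~\ref{sec:graded}. The resulting associative and unital composition
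\[
\mathsf M\colon\langle\B,\C\rangle\sub\langle\A,\B\rangle\longrightarrow\langle\A,\C\rangle
\]
performs the substitution of Definition~\ref{def:subst}.
\end{theorem}

We prove it by identifying graded categories with certain endofunctors of $\Cat$. The point is to show that these are closed under composition, which is the property that failed in Theorem~\ref{thm:nogo}.

\begin{definition}
A \emph{signed endofunctor} is a functor $T\colon\Cat\to\Cat$ with a list $\Gamma a$ for each object $a$ of $T1$, and functors $a[-]\colon\B^{\Gamma a}\to T\B$ natural in $\B$. We require that $a[*]=a$ when $\B=1$, and that every object of $T\B$ be $a[Y]$ for a unique pair $(a,Y)$. A morphism is a natural transformation $\theta$ such that $\theta_1$ preserves $\Gamma$ and $\theta_\B\circ a[-]=(\theta_1a)[-]$.
\end{definition}

A composite $TU$ is again signed. The object $a[b_1,\dots,b_n]$ of $TU1$ has the list $(\Gamma a)[\Gamma b_1,\dots,\Gamma b_n]$ and the functor $a[b_1[-],\dots,b_n[-]]$. Horizontal composites of morphisms are morphisms. So signed endofunctors form a (large) strict monoidal category $\mathcal E$, whose unit is the identity functor with the list $[+]$. There is a functor $\mathsf L\colon\K\to\mathcal E$ given by $\mathsf L\cA=\cA\sub-$.

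Call a functor $\Phi\colon\Cat\to\Set$ \emph{graphic} if the canonical map
\[
\int^{J}\Phi(J^*)\times\Cat(J^*,\B)\longrightarrow\Phi(\B)
\]
is bijective for all $\B$. The coend is over graphs and their maps. Each $\Cat(J^*,-)$ is graphic by the Yoneda lemma. Small colimits of graphic functors are graphic, since both sides preserve colimits in $\Phi$. A natural transformation out of a graphic functor is determined by its components at the categories $J^*$. One between graphic functors is invertible as soon as these components are.

\begin{lemma}\label{lem:image}
The functor $\mathsf L$ is fully faithful. A signed endofunctor $T$ is in its essential image if and only if the functor $\B\mapsto\mor T\B$, giving the set of morphisms of $T\B$, is graphic.
\end{lemma}

\begin{proof}
Define a graded category $\mathsf RT$ with the objects of $T1$ and
\[
\mathsf RT(a,b)(K)=T(K^*)(a[\sigma],b[\tau]).
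\]
Specialisation along $h$ is $T(h)$. To compose morphisms of shapes $J$ and $K$, map both into $T((K\circ J)^*)$ and compose there. The morphism $c_a$ is $a[u]$ for the generic morphism $u$ of $(C_{\Gamma a}^*)^{\Gamma a}$.

The map $f\mapsto f[1]$ is a graded functor $\cA\to\mathsf{RL}\cA$, invertible by~\eqref{eq:yon}. The map $f[X]\mapsto T(X)(f)$ is a morphism $\varepsilon\colon\mathsf{LR}T\to T$. The two triangle composites send $f$ to $T(1)(f)$ and $f[X]$ to $f[X\circ1]$, so both are identities. Hence $\mathsf L\dashv\mathsf R$ with invertible unit, and $\mathsf L$ is fully faithful.

By definition,
\begin{equation}\label{eq:mor}
\mor(\cA\sub\B)=\coprod_{a,b}\;\colim_{(J,f)}\;\Cat(J^*,\B),
\end{equation}
where the colimit is over the opposite of the category of elements of $\cA(a,b)$. This is graphic in $\B$. Conversely, $\varepsilon$ is always bijective on objects, and by~\eqref{eq:yon} it is invertible at each $K^*$. If $\mor T$ is graphic, $\varepsilon$ is therefore invertible everywhere.
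\end{proof}

\begin{lemma}\label{lem:key}
For every graph $J$ and every $\cB\in\K$, the functor $\B\mapsto\Cat(J^*,\cB\sub\B)$ is graphic.
\end{lemma}

\begin{proof}
A diagram $J\to\cB\sub\B$ consists of objects $b_v[Y_v]$ and, independently for each edge $e\colon v\to w$, a morphism $b_v[Y_v]\to b_w[Y_w]$. Fix the $b_v$. The set of choices for $e$ is the colimit, over the elements $g_e\in\cB(b_v,b_w)(M_e)$, of the sets of diagrams $M_e\to\B$ with boundary $(Y_v,Y_w)$. The indexing category does not depend on the $Y_v$.

Products of sets preserve colimits in each variable, and the sum over the $Y_v$ commutes with colimits. A choice of tuples $Y_v$ and of diagrams on the $M_e$ with these boundaries is a diagram on $J[M]$. Therefore
\begin{equation}\label{eq:key}
\Cat(J^*,\cB\sub\B)\cong\coprod_{(b_v)}\;\colim_{(M_e,g_e)_e}\;\Cat(J[M]^*,\B),
\end{equation}
naturally in $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
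By~\eqref{eq:mor} and Lemma~\ref{lem:key}, $\mor(\cA\sub(\cB\sub-))$ is a colimit of graphic functors. The identity endofunctor is in the image of $\mathsf L$, because $\mor\B$ is the set of diagrams on a single edge. By Lemma~\ref{lem:image}, $\mathsf L$ is thus an equivalence onto a full monoidal subcategory of $\mathcal E$. Transporting the structure makes $\K$ monoidal, with
\[
(\cA\sub\cB)\sub\B\cong\cA\sub(\cB\sub\B).
\]
Explicitly, $\cA\sub\cB=\mathsf R(\mathsf L\cA\,\mathsf L\cB)$ has objects $a[b_1,\dots,b_n]$. Given $f$ of shape $J$ and a labelling $g=(b_v,g_e)$ of $J$ in $\cB$, there is a morphism $f[g]$ of shape $J[M]$. It is characterised by
\begin{equation}\label{eq:eval}
(f[g])[X]=f\bigl[\,e\mapsto g_e[X|M_e]\,\bigr].
\end{equation}
By~\eqref{eq:key}, every morphism of $\cA\sub\cB$ is a specialisation of such an $f[g]$.

For the internal hom, let $P_\alpha$ be the signed endofunctor $\B\mapsto\B^\alpha$, which has a single object with list $\alpha$. An object of $\langle\cB,\cC\rangle$ with list $\alpha$ is a morphism $P_\alpha\,\mathsf L\cB\to\mathsf L\cC$ of $\mathcal E$. In particular it is a natural family of functors $F_\B\colon(\cB\sub\B)^\alpha\to\cC\sub\B$. A morphism $F\to G$ of shape $J$ is a family of transformations $F_\B\to G_\B$ of shape $J$, natural in $\B$. All operations are performed separately for each $\B$. Objects and morphisms are given by natural transformations out of $\Cat(C_\alpha^*,\cB\sub-)$ and $\Cat(J^*,\cB\sub-)$, so they form sets by Lemma~\ref{lem:key}.

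A graded functor $\cA\sub\cB\to\cC$ is a morphism $\mathsf L\cA\,\mathsf L\cB\to\mathsf L\cC$. This is a natural family of functors $\cA\sub(\cB\sub\B)\to\cC\sub\B$ that respects the signed structure. By~\eqref{eq:adj}, such functors correspond to graded functors $\cA\to\langle\cB\sub\B,\cC\sub\B\rangle$. Naturality in $\B$ says that the images of each object and each morphism form natural families. Respect for the signed structure says that the image of each object $a$ is a morphism $P_{\Gamma a}\mathsf L\cB\to\mathsf L\cC$. Hence, naturally in $\cA$,
\[
\K(\cA\sub\cB,\cC)\cong\K(\cA,\langle\cB,\cC\rangle).
\]

Regard an ordinary category as a constant endofunctor, with the empty list on every object. A constant functor to $\Set$ is a sum of copies of $\Cat(\emptyset,-)$, so it is graphic. A natural family between constant functors on $\Cat$ is constant. This embeds $\Cat$ fully in $\K$, and identifies $\cA\sub\B$ and $\langle\B,\C\rangle$ with the earlier constructions.

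Finally, as in any monoidal category with these right adjoints, the transpose $\mathsf M$ of the double evaluation
\[
\langle\B,\C\rangle\sub\langle\A,\B\rangle\sub\A\to\langle\B,\C\rangle\sub\B\to\C
\]
is associative and unital. By~\eqref{eq:eval}, the double evaluation sends $(\psi[\Phi])[X]$ to $\psi_{\Phi_X}$. This is Definition~\ref{def:subst}.
\end{proof}

In particular, $\mathsf M$ realises horizontal composition, and its functoriality includes the law~\eqref{eq:strict}.

\paragraph{The dinatural calculus}
Like $\{\B,\C\}$, the graded category $\langle\B,\C\rangle$ contains transformations that are not dinatural. The calculus also restricts to dinatural data.

Call a morphism $f$ of a graded category \emph{dinatural} if~\eqref{eq:din} holds at every vertex of its shape. In $\langle\B,\C\rangle$ this is Definition~\ref{def:slide}. In general, by~\eqref{eq:yon}, it says that the transformation $X\mapsto f[X]$ is dinatural for every $\B$. Let $\K_{\mathrm{din}}$ be the full subcategory of $\K$ on the graded categories in which every morphism is a specialisation of a dinatural one.

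\begin{theorem}\label{thm:din}
$\K_{\mathrm{din}}$ contains $\Cat$ and is a coreflective monoidal subcategory of $\K$. It is therefore monoidal closed. Its internal hom $\langle\B,\C\rangle_{\mathrm{din}}$ consists of the specialisations of dinatural transformations. It contains all vertical composites of dinatural transformations, and $\mathsf M$ restricts to these internal homs.
\end{theorem}

\begin{proof}
In any $\cA$, the identities are dinatural. By Theorem~\ref{thm:descent}(i), applied to the transformations $f[-]$, dinatural morphisms are closed under $f'\bullet f=f'\circ c_b\circ f$. In particular $c_a=1_a\bullet1_a$ is dinatural. Since $f'\circ f$ is a specialisation of $f'\bullet f$, the specialisations of dinatural morphisms form a graded subcategory $\cA_{\mathrm{din}}\in\K_{\mathrm{din}}$. Graded functors preserve~\eqref{eq:din}, so $\cA_{\mathrm{din}}$ is the coreflection of $\cA$.

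In an ordinary category, every morphism is a specialisation of one with empty shape. In the monoidal unit, the morphisms of shape $J$ are the paths from $\sigma$ to $\tau$, and each is a specialisation of the cylinder morphism. So these objects lie in $\K_{\mathrm{din}}$.

Let $\cA,\cB\in\K_{\mathrm{din}}$. A morphism of $\cA\sub\cB$ of shape $K$ is a morphism of $\cA\sub(\cB\sub K^*)$. We may write it as $f[Z]$ with $f$ dinatural, and write each $Z(e)$ as $g_e[X_e]$ with $g_e$ dinatural. It is then a specialisation of $f[\hat g]$, where $\hat g$ labels $e$ by $\hat g_e$. By~\eqref{eq:eval} and Proposition~\ref{prop:dinsub}, $f[\hat g]$ is dinatural. So $\K_{\mathrm{din}}$ is closed under $\sub$, and $\langle\cB,-\rangle_{\mathrm{din}}$ is right adjoint to $-\sub\cB$ on it. The evaluations are restrictions of those in $\K$, and hence so is $\mathsf M$.
\end{proof}

\section{Conclusions}

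Dinatural transformations can always be composed if the composite is allowed to depend on morphisms placed along its net. Acyclicity is the condition for discarding that dependence while keeping the hexagon, and the event graph extends this condition to all formal equations. The same transformations support substitution. The calculus cannot live in categories over graphs, by Theorem~\ref{thm:nogo}, and it does live in graded categories, by Theorems~\ref{thm:closed} and~\ref{thm:din}.

Theorem~\ref{thm:coh} concerns vertical composites of generic transformations, evaluated at formal morphisms. It does not decide equations that use nested substitution or the axioms of a particular structure. For a fixed category that is not free, and a net in which no path joins a cycle to the boundary, Theorem~\ref{thm:iso} gives only a necessary condition and a sufficient one; the exact criterion there is the slide equivalence of Lemma~\ref{lem:complete}. A natural next step is to study monoids in $\K_{\mathrm{din}}$, the mixed-variance counterpart of Kelly's clubs, as a setting for particular coherence problems.

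\begin{thebibliography}{99}
\bibitem{DS} E.~Dubuc and R.~Street. Dinatural transformations. In \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math.~137, 126--137. Springer, 1970.
\bibitem{EK} S.~Eilenberg and G.~M. Kelly. A generalization of the functorial calculus. \emph{J. Algebra} 3:366--375, 1966.
\bibitem{Kelly} G.~M. Kelly. Many-variable functorial calculus I. In \emph{Coherence in Categories}, Lecture Notes in Math.~281, 66--105. Springer, 1972.
\bibitem{Kclubs} G.~M. Kelly. On clubs and data-type constructors. In \emph{Applications of Categories in Computer Science}, LMS Lecture Note Series 177. Cambridge University Press, 1992.
\bibitem{KP} G.~M. Kelly and A.~J. Power. Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads. \emph{J. Pure Appl. Algebra} 89:163--179, 1993.
\bibitem{LLV} A.~Laretto, F.~Loregian and N.~Veltri. Di- is for directed: first-order directed type theory via dinaturality. \emph{Proc. ACM Program. Lang.} 10(POPL), article 61, 2026.
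\bibitem{LS} C.~E. Leiserson and J.~B. Saxe. Retiming synchronous circuitry. \emph{Algorithmica} 6:5--35, 1991.
\bibitem{LMS} B.~L\'ev\^eque, M.~M\"uhlenthaler and T.~Suzan. Reconfiguration of digraph homomorphisms. arXiv:2205.09210.
\bibitem{LySch} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.
\bibitem{MS} G.~McCusker and A.~Santamaria. Composing dinatural transformations: towards a calculus of substitution. \emph{J. Pure Appl. Algebra} 225:106689, 2021. arXiv:2007.07576.
\bibitem{Petric} Z.~Petri\'c. G-dinaturality. \emph{Ann. Pure Appl. Logic} 122:131--173, 2003.
\bibitem{San} A.~Santamaria. \emph{Towards a Godement Calculus for Dinatural Transformations}. PhD thesis, University of Bath, 2019.
\bibitem{Williams} R.~F. Williams. Classification of subshifts of finite type. \emph{Ann. of Math.} 98:120--153, 1973.
\bibitem{Wrochna} M.~Wrochna. Homomorphism reconfiguration via homotopy. arXiv:1408.2812.
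\end{thebibliography}

\end{document}
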